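\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds for deviation of polynomials]
{Sharp lower bounds for deviation of polynomials from their expectations and isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the first part we prove that a polynomial of degree $d$ in a log-concave random vector
lies within $s$ standard deviations of its mean with probability at least $c(d)s$, $0\le s\le 1$,
and that the best constant is $c(d)=e^{-3d+o(d)}$.
With the mean absolute deviation in place of the standard one, the best constant is
$e^{-4d+o(d)}$ for log-concave measures and $e^{-2d+o(d)}$ for Gaussian measures.
The proof uses a new comparison of moments of polynomials with the optimal exponential base.
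In the second part we obtain a dimension-free isoperimetric inequality for distributions of polynomials
and find, up to a power of $d$, the best Cheeger and Poincar\'e constants for
polynomial images of uniform distributions on convex bodies.
\end{abstract}

\maketitle

The distribution of a polynomial of degree $d$ under a log-concave measure obeys several estimates
that do not involve the dimension. Its moments are comparable
(see \cite{Bourg, BobkPoly, NSV}), and it cannot concentrate near a point: by the
Carbery--Wright inequality \cite{CarWr},
$$
\mu(|f-m_f|\le s\sigma_f)\le Cd\,s^{1/d},
$$
where $m_f$ is the expectation of $f$ and $\sigma_f^2$ is its variance.
Upper bounds of this kind have been developed in many directions, see for example
\cite{Kos, GM, KZ}.

Lower bounds for the same probability were studied by Arutyunyan and Kosov \cite{AK}.
For Gaussian measures they obtained the bound $L(d)s|\ln s|^{-d/2}$ with an unspecified constant $L(d)$.
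For general log-concave measures they obtained a bound linear in $s$, but only for $d\le2$.
We do not know of any later improvement of these results.

In the first part of this paper we prove the linear bound for all degrees and all log-concave measures,
and we find the exponential rate of the constant. Let $\alpha_f=\int|f-m_f|d\mu$.
We show that for $0\le s\le1$
$$
\mu(|f-m_f|\le s\sigma_f)\ge e^{-3d-Cd^{1/3}}s,\qquad
\mu(|f-m_f|\le s\alpha_f)\ge e^{-4d-Cd^{1/3}}s
$$
with an absolute constant $C$.
For Gaussian measures the numbers $3$ and $4$ can be replaced by $3/2$ and $2$
(see Theorem \ref{t-main}). The order in $s$ is optimal, and so are the numbers $3$, $4$ and $2$
(see Theorem \ref{t-sharp}). One rate is not determined exactly: we only show that
the Gaussian number $3/2$ cannot be replaced by anything below $2-\frac12\ln3=1.4506\ldots$

These rates come from the following inequalities, valid for $0<p<q<\infty$ (see Theorem \ref{t-mom}):
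$$
\|f\|_{L^q(\mu)}\le\Bigl(\frac{2q}{p}-1\Bigr)^{d}\|f\|_{L^p(\mu)},\qquad
\|f\|_{L^q(\gamma)}\le\Bigl(\frac{2q}{p}-1\Bigr)^{d/2}\|f\|_{L^p(\gamma)}.
$$
Here $\mu$ is log-concave, $\gamma$ is Gaussian, and the base is optimal in both cases.
The first inequality is a sharp form of estimates from \cite{Bourg, BobkPoly, CarWr}.
For $p=2$ the second one is the classical consequence of hypercontractivity.
For $p=1$, $q=2$ it gives the constant $(\sqrt3)^d$. The best earlier constant known to us
for general polynomials is $(2.408\ldots)^d$, inherited from the discrete cube (see \cite{EI, IX});
squares of Hermite polynomials were used in \cite{IX} to show that the base is at least $\sqrt3$.

The second part concerns the isoperimetric properties of the distribution of $f$.
In \cite{AK} the Cheeger and Poincar\'e inequalities were proved for polynomial images of uniform
distributions on convex bodies in $\mathbb{R}^n$, with unspecified constants depending on $n$ and $d$.
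It was also observed there that the Cheeger inequality fails for general log-concave measures.
We give a dimension-free inequality that replaces it (see Theorem \ref{t-iso}).
For convex bodies we show that the best Poincar\'e constant equals
$n^{-1}\binom{n+d}{d}\sigma_f$ up to a power of $d$ (see Theorem \ref{t-body} and Corollary \ref{c-poin}).

Our main tool is interpolation of measures, which takes the place of the localization technique used in \cite{AK}.
We join a given measure to $\mu$ by random curves along which $f$ is a polynomial of one variable
and the relative density or entropy is under control.
Transport of measure was applied to moments of polynomials already by Bourgain \cite{Bourg};
we use it in the form due to McCann \cite{McC}.
In the proof of the moment inequalities it is combined with the classical Bernstein--Walsh argument.
A conformal mapping argument for moment comparison, based on complex hypercontractivity, appears in \cite{EI}.

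\section{Preliminaries}

We begin with notation and with the known results that will be needed.

A probability measure $\mu$ is log-concave if it has a density $e^{-V}$ with a convex function $V$
(the value $+\infty$ is allowed) on some affine subspace. Passing to this subspace, we
assume that it is the whole of $\mathbb{R}^n$. Similarly, a Gaussian measure is assumed to be the standard one,
denoted by $\gamma$. Throughout, $f$ is a nonconstant real polynomial of degree at most $d$,
so its level sets have measure zero. We write
$$
\mu_f=\mu\circ f^{-1},\quad \|f\|_p=\Bigl(\int|f|^pd\mu\Bigr)^{1/p},\quad m_f=\int fd\mu,
$$
$$
\alpha_f=\|f-m_f\|_1,\quad \sigma_f=\|f-m_f\|_2 .
$$
To treat the two classes of measures together, we use the following convention:
\emph{a statement containing the letter $D$ holds with $D=d$ for every log-concave measure
and with $D=d/2$ for every Gaussian measure.}

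For $A\subset\mathbb{R}$ let $A_\varepsilon=A+(-\varepsilon,\varepsilon)$. The perimeter of a Borel set $A$ is
$$
\mu_f^+(A)=\liminf_{\varepsilon\to0}\varepsilon^{-1}\mu_f(A_\varepsilon\setminus A).
$$
The relative entropy of a probability measure $\nu=h\mu$ is $H(\nu|\mu)=\int h\ln h\,d\mu$.
If a random vector $X$ has distribution $\nu$, we also write $H(X|\mu)$. By Jensen's inequality,
\begin{equation}\label{gibbs}
\mathbb{E}u(X)\le H(X|\mu)+\ln\int e^ud\mu .
\end{equation}

\begin{theorem}[see \cite{McC}]\label{t-transport}
Let $\mu$ be log-concave and let $\nu=h\mu$ be a probability measure. There are random vectors
$X$ and $Y$ with distributions $\nu$ and $\mu$ such that, for each $t\in[0,1]$, the vector
$Z_t=tX+(1-t)Y$ has a density $h_t$ with respect to $\mu$ and
$$
h_t(Z_t)\le h(X)^t\quad\text{almost surely}.
$$
In particular, $H(Z_t|\mu)\le tH(\nu|\mu)$, and $h\le K$ implies $h_t\le K^t$.
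\end{theorem}

Let us indicate how this form follows from \cite[Proposition 1.3 and Theorem 4.4]{McC}.
Take $Y=\nabla\psi(X)$, where $\nabla\psi$ is the Brenier map from $\nu$ to $\mu$.
The vector $Z_t$ has a Lebesgue density $\varrho_t$, and almost surely
$\varrho_t(Z_t)\det(tI+(1-t)\nabla^2\psi(X))=\varrho_1(X)$.
Since $\det(tI+(1-t)B)\ge(\det B)^{1-t}$ for $B\ge0$, we get
$$
\varrho_t(Z_t)\le\varrho_1(X)^t\varrho_0(Y)^{1-t}=h(X)^te^{-tV(X)-(1-t)V(Y)}\le h(X)^te^{-V(Z_t)}.
$$

In the Gaussian case we use the decay of entropy along the Ornstein--Uhlenbeck semigroup.

\begin{theorem}[see {\cite[Chapter 5]{BGL}}]\label{t-ou}
Let $X$ and $Y$ be independent and let $Y$ have distribution $\gamma$. Then for $|t|\le1$ one has
$$
H\bigl(tX+\sqrt{1-t^2}\,Y\,\big|\,\gamma\bigr)\le t^2H(X|\gamma).
$$
\end{theorem}

The next estimate is a standard inequality of Nikolskii type. We include the proof, since the constant matters.

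\begin{lemma}\label{l-nik}
Let $\lambda_K$ be the uniform distribution on a convex body $K\subset\mathbb{R}^n$ and let
$N=\binom{n+d}{d}$. Then $\max_K|f|\le N\|f\|_{L^2(\lambda_K)}$.
\end{lemma}

\begin{proof}
Let $T$ have density $nt^{n-1}$ on $[0,1]$. The orthonormal polynomials of this density are
$p_j(t)=\sqrt{(2j+n)/n}\,P_j^{(n-1,0)}(1-2t)$, where $P_j^{(n-1,0)}$ are the Jacobi polynomials
(see \cite[Chapter IV]{Sz}). Hence
\begin{equation}\label{chris}
\sum_{j=0}^dp_j(0)^2=\sum_{j=0}^d\frac{2j+n}{n}\binom{n+j-1}{j}^2=N^2,
\end{equation}
because the term with $j\ge1$ equals $\binom{n+j}{j}^2-\binom{n+j-1}{j-1}^2$.
By the Cauchy--Schwarz inequality, $g(0)^2\le N^2\,\mathbb{E}g(T)^2$ for all polynomials $g$ of degree at most $d$.
If $x$ is an interior point of $K$, then $\lambda_K$ is the distribution of $x+T(Z-x)$
for a random point $Z\in\partial K$ independent of $T$. It remains to take $g(t)=f(x+t(Z-x))$ and
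to average over $Z$.
\end{proof}

For a polynomial $g$ of degree at most $d$ on $[0,1]$ the lemma gives
$\max g^2\le(d+1)^2\max|g|\int_0^1|g|dt$. We record this together with Markov's inequality (see \cite{BE}):
\begin{equation}\label{markov}
\max_{[0,1]}|g|\le(d+1)^2\int_0^1|g|dt,\qquad \max_{[0,1]}|g'|\le2d^2\max_{[0,1]}|g|.
\end{equation}

Our examples are built from the Laguerre polynomials $L_k$, which are orthonormal with the weight $e^{-x}$ on $[0,\infty)$.

\begin{theorem}[see \cite{Sz}]\label{t-lag}
Let $k\ge2$ and let $\xi_1<\dots<\xi_k=\xi$ be the zeros of $L_k$. Set
$$
\ell(x)=\prod_{j<k}\frac{x-\xi_j}{\xi-\xi_j},\qquad \lambda=\int_0^\infty\ell^2e^{-x}dx .
$$
Then the following assertions hold.

{\rm(i)} $\int_0^\infty x\ell^2e^{-x}dx=\xi\lambda$ and $\lambda\le e^{-\xi_{k-1}}$.

{\rm(ii)} $\xi<4k+3$ and $\xi_{k-1}=4k+o(k)$ as $k\to\infty$.

{\rm(iii)} $\sum_{j<k}(\xi-\xi_j)^{-1}=(\xi-1)/(2\xi)<1/2$.

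{\rm(iv)} $|L_k(x)|\le e^{x/2}$ for $x\ge0$, and $\int_0^\infty L_ke^{-ax}dx=(a-1)^ka^{-k-1}$ for $a>0$.
\end{theorem}

Here (i) consists of the Gauss quadrature formula and the Chebyshev--Markov--Stieltjes inequality
\cite[\S\S3.4, 3.41]{Sz}, and (ii) is contained in \cite[\S\S6.31, 6.32]{Sz}.
Assertion (iii) is the equation $xL_k''+(1-x)L_k'+kL_k=0$ at $x=\xi$.

\section{The distribution of a polynomial near its expectation}

We first show that both sides of the expectation carry a definite mass.
Then we estimate the density of $\mu_f$ from below, and finally we show that the resulting bounds are sharp.

\vskip .1in

{\bf A. Comparison of moments}

\vskip .1in

The following lemma is a form of the Bernstein--Walsh inequality.

\begin{lemma}\label{l-bw}
For every $R>1$ there is a probability measure $\omega$ on $[-1,1]$ such that
$\int t^2\omega(dt)=2/(1+R^2)$ and every polynomial $P$ of degree at most $k$ satisfies
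$$
\ln|P(1)|\le k\ln R+\int\ln|P|\,d\omega .
$$
\end{lemma}

\begin{proof}
Let $\kappa=2R/(1+R^2)<1$. The function $Q(z)=z^kP(\kappa(z+z^{-1})/2)$ is a polynomial with
$Q(1/R)=R^{-k}P(1)$ and $|Q(e^{i\theta})|=|P(\kappa\cos\theta)|$.
Let $\Pi(d\theta)$ be the Poisson measure of the point $1/R$ in the unit disc, and let
$\omega$ be its image under the mapping $\theta\mapsto\kappa\cos\theta$.
The required inequality follows from the subharmonicity of $\ln|Q|$.
Since $\int\cos2\theta\,\Pi(d\theta)=R^{-2}$, we have
$\int t^2\omega(dt)=\kappa^2(1+R^{-2})/2=2/(1+R^2)$.
\end{proof}

\begin{theorem}\label{t-mom}
Let $\mu$ be a log-concave measure and let $0<p<q<\infty$. Then
$$
\|f\|_q\le\Bigl(\frac{2q}{p}-1\Bigr)^D\|f\|_p .
$$
\end{theorem}

\begin{proof}
Let $\nu=\|f\|_q^{-q}|f|^q\mu$ and $H=H(\nu|\mu)$. All moments of $f$ are finite, so $H<\infty$.
Take $\omega$ from Lemma \ref{l-bw} with $R^2=2q/p-1$, so that $\int t^2\omega(dt)=p/q$.
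We construct random vectors $W_t$, $|t|\le1$, such that $W_1$ has distribution $\nu$ and
\begin{equation}\label{path}
H(W_t|\mu)\le t^2H,\qquad \varphi(1)\le2D\ln R+\int\varphi\,d\omega,
\end{equation}
where $\varphi(t)=\mathbb{E}\ln|f(W_t)|$.

For a general log-concave measure, take $X,Y$ from Theorem \ref{t-transport} and set
$W_t=t^2X+(1-t^2)Y$. That theorem gives the first inequality in (\ref{path}).
To get the second one, apply Lemma \ref{l-bw} to $P(t)=f(W_t)$, which has degree at most $2d$, and take expectations.

For $\mu=\gamma$, take independent $X,Y$ with distributions $\nu,\gamma$ and set
$W_t=tX+\sqrt{1-t^2}\,Y$. The first inequality in (\ref{path}) is Theorem \ref{t-ou}.
The product $f(tX+uY)f(tX-uY)$ is even in $u$, so
$$
P(t)=f\bigl(tX+\sqrt{1-t^2}\,Y\bigr)f\bigl(tX-\sqrt{1-t^2}\,Y\bigr)
$$
is a polynomial in $t$ of degree at most $2d$. By the symmetry of $Y$ we have $\mathbb{E}\ln|P(t)|=2\varphi(t)$.
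Thus, Lemma \ref{l-bw} gives the second inequality with $2D=d$.

In both cases Fubini's theorem applies, since $\ln|P(t)|$ is bounded from above on $[-1,1]$
by a constant multiple of the integrable variable $1+|X|+|Y|$.

The definition of $\nu$ and inequality (\ref{gibbs}) with $u=p\ln|f|$ give
$$
\varphi(1)=\frac Hq+\ln\|f\|_q,\qquad \varphi(t)\le\frac{t^2H}{p}+\ln\|f\|_p .
$$
Substituting this into (\ref{path}), we obtain
$$
\frac Hq+\ln\|f\|_q\le D\ln R^2+\frac Hq+\ln\|f\|_p,
$$
and the entropy cancels.
\end{proof}

\begin{remark}\label{r-mom}{\rm
The base $2q/p-1$ cannot be decreased, even if a constant factor is allowed.
Let $\mu=e^{-x}dx$ on $[0,\infty)$, let $q>1$, and let $p<p'<q'<q$. Take $f_k(x)=L_k(2x/p')$.
By Theorem \ref{t-lag}(iv) the norms $\|f_k\|_p$ are bounded, while by H\"older's inequality
$$
q'\Bigl(\frac{2q'}{p'}-1\Bigr)^k=\Bigl|\int_0^\infty f_ke^{-x/q'}dx\Bigr|\le C(q,q')\|f_k\|_q .
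$$
For $q\le1$ take the $j$th powers of the examples for the pair $(jp,jq)$, where $jq>1$.
Gaussian examples of twice the degree are obtained by the substitution $x=(x_1^2+x_2^2)/2$,
which maps the standard Gaussian measure on $\mathbb{R}^2$ to $\mu$.
}
\end{remark}

\begin{corollary}\label{c-side}
Let $\mu$ be a log-concave measure. For every Borel set $U$ and every $y\in(0,1/2]$ one has
\begin{equation}\label{holder}
\int_U|f|d\mu\le\mu(U)^ye^{2Dy+Dy^3}\|f\|_1 .
\end{equation}
Moreover, both numbers $\mu(f>m_f)$ and $\mu(f<m_f)$ are at least
$$
\beta:=\exp\bigl(-2D-2d^{1/3}\bigr).
$$
\end{corollary}

\begin{proof}
Apply H\"older's inequality and Theorem \ref{t-mom} with $p=1$, $q=1/(1-y)$.
Then $\ln(2q-1)=\ln\frac{1+y}{1-y}\le2y+y^3$, which gives (\ref{holder}).
Now let $m_f=0$ and let $U$ be one of the sets $\{f>0\}$, $\{f<0\}$. Then $\int_U|f|d\mu=\|f\|_1/2$, so
$-\ln\mu(U)\le2D+Dy^2+y^{-1}\ln2$. It remains to take $y=d^{-1/3}/2$.
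\end{proof}

\vskip .1in

{\bf B. The lower bound}

\vskip .1in

The next lemma is the basis of both parts of the paper.

\begin{lemma}\label{l-per}
Let $\mu$ be a log-concave measure, let $1\le r\le\infty$, and let $A\subset\mathbb{R}$ be a Borel set with
$\delta:=\min\{\mu_f(A),1-\mu_f(A)\}>0$. Then
$$
\mu_f^+(A)\ge\frac{\delta^{1+1/r}\ln(1/\delta)}{32d^4\|f-m_f\|_r}.
$$
\end{lemma}

\begin{proof}
We can assume that $m_f=0$. If the closure of $A$ has larger measure than $A$, then $\mu_f^+(A)=\infty$.
Otherwise passing to the closure changes neither side. So let $A$ be closed.

Let $U$ be one of the sets $\{f\in A\}$, $\{f\notin A\}$ such that $\mu(U)=\delta$.
Apply Theorem \ref{t-transport} to $h=\delta^{-1}I_U$. Then $Z_1\in U$ almost surely and
$h_t\le\delta^{-t}\le\delta^{-1}$. Set
$$
\tau=\frac{\ln2}{\ln(1/\delta)}\in(0,1],\qquad g(t)=f(Z_t),\qquad M=\max_{[0,1]}|g'| .
$$
Since $\mathbb{P}(Z_{1-\tau}\in U)\le\delta^{\tau}=1/2$, the event
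$E=\{Z_1\in U,\ Z_{1-\tau}\notin U\}$ has probability at least $1/2$.

On this event the $M$-Lipschitz function $t\mapsto{\rm dist}(g(t),A)$ vanishes at one end of the interval
$[1-\tau,1]$ and is positive at the other. Hence, for all sufficiently small $\varepsilon$,
it takes every value in $(0,\varepsilon)$, and therefore
$$
\int_{1-\tau}^1I_{A_\varepsilon\setminus A}(g(t))\,dt\ge\frac{\varepsilon}{M}.
$$
For every $\varepsilon$ the expectation of the left-hand side is at most $\tau\delta^{-1}\mu_f(A_\varepsilon\setminus A)$.
By Fatou's lemma and the Cauchy--Schwarz inequality,
$$
\frac{\tau}{\delta}\,\mu_f^+(A)\ge\mathbb{E}\frac{I_E}{M}\ge\frac{\mathbb{P}(E)^2}{\mathbb{E}M}\ge\frac1{4\mathbb{E}M}.
$$
The function $g$ is a polynomial of degree at most $d$. The bound $h_t\le\delta^{-1}$ and H\"older's inequality give
$\mathbb{E}|g(t)|\le\delta^{-1/r}\|f\|_r$. Thus, by (\ref{markov}),
$$
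\mathbb{E}M\le2d^2(d+1)^2\int_0^1\mathbb{E}|g(t)|dt\le8d^4\delta^{-1/r}\|f\|_r .
$$
The last two estimates prove the lemma.
\end{proof}

\begin{theorem}\label{t-main}
Let $\mu$ be a log-concave measure on $\mathbb{R}^n$, let $f$ be a nonconstant polynomial of degree at most $d$,
and let $1\le r<\infty$. Then for all $s\in[0,1]$ one has
$$
\mu\bigl(|f-m_f|\le s\|f-m_f\|_r\bigr)\ge\frac{s}{100d^4}
\exp\Bigl(-2\Bigl(1+\frac1r\Bigr)D-4d^{1/3}\Bigr),
$$
where $D=d$ in general and $D=d/2$ if $\mu$ is Gaussian.
\end{theorem}

\begin{proof}
Let $m_f=0$ and $\varepsilon=s\|f\|_r$, and let $\beta$ be as in Corollary \ref{c-side}.
It suffices to prove that $\mu(|f|\le\varepsilon)\ge s\beta^{1+1/r}/(100d^4)$.
This is clear if $\mu(|f|\le\varepsilon)\ge\beta/2$.

Otherwise Corollary \ref{c-side} shows that the continuous function $F(t)=\mu(f\le t)$ satisfies
$\beta/2\le F(t)\le1-\beta/2$ on $[-\varepsilon,\varepsilon]$.
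At every point of this interval where $F$ is differentiable, Lemma \ref{l-per} gives
$$
F'(t)=\mu_f^+\bigl((-\infty,t]\bigr)\ge\frac{(\beta/2)^{1+1/r}\ln2}{32d^4\|f\|_r}.
$$
Since $F$ is monotone, we conclude that
$$
\mu(|f|\le\varepsilon)\ge\int_{-\varepsilon}^{\varepsilon}F'(t)dt
\ge\frac{s\beta^{1+1/r}\ln2}{64d^4}\ge\frac{s\beta^{1+1/r}}{100d^4},
$$
as required.
\end{proof}

\vskip .1in

{\bf C. Sharpness}

\vskip .1in

Let $c_r(d)$ be the largest number such that
$\mu(|f-m_f|\le s\|f-m_f\|_r)\ge c_r(d)s$ for all $s\in[0,1]$, all log-concave measures in all dimensions,
and all polynomials of degree at most $d$. Let $c_r^\gamma(d)$ be the same number for Gaussian measures.

\begin{theorem}\label{t-sharp}
For every $r\in[1,\infty)$ one has
$$
\lim_{d\to\infty}\frac{\ln c_r(d)}{d}=-2\Bigl(1+\frac1r\Bigr),\qquad
\lim_{d\to\infty}\frac{\ln c_1^\gamma(d)}{d}=-2 .
$$
In addition, $e^{-3d/2-o(d)}\le c_2^\gamma(d)\le3^{d/2}e^{-2d+o(d)}$.
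\end{theorem}

\begin{proof}
All lower bounds are contained in Theorem \ref{t-main}. The constants do not increase with $d$, so it suffices to
prove the upper bounds for $d=2k-1$ in the log-concave case and for $d=4k-2$ in the Gaussian case, with $k$ large.
We use the notation of Theorem \ref{t-lag}.

Let $b=4k+\sqrt k$ or $b=\infty$, and let $\mu$ have density $w(x)=e^{-x}/(1-e^{-b})$ on $[0,b)$.
On this interval $e^{-x}\le w\le2e^{-x}$. For $\eta\ge0$ set
$$
f_\eta(x)=(x-\zeta_\eta)(\ell(x)^2+\eta),
$$
where $\zeta_\eta\in(0,b)$ is determined by the condition $\int f_\eta d\mu=0$.
This polynomial has degree $2k-1$. For $\eta>0$ its only real zero is the simple zero $\zeta_\eta$, whence
$$
\lim_{s\to0}\frac{\mu(|f_\eta|\le s\|f_\eta\|_r)}{s}=\frac{2w(\zeta_\eta)\|f_\eta\|_r}{\ell(\zeta_\eta)^2+\eta}.
$$
Write $f=f_0$ and $\zeta=\zeta_0$. We check below that $\ell(\zeta)\ge1/2$. Letting $\eta\to0$, we then get
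\begin{equation}\label{test}
c_r(2k-1)\le8w(\zeta)\|f\|_r .
\end{equation}

Let us show that $\xi-1\le\zeta\le\xi$. If $b=\infty$, then $\zeta=\xi$ by Theorem \ref{t-lag}(i).
Let $b$ be finite. Since $b>\xi$, we have
$$
\int_0^b(x-\xi)\ell^2e^{-x}dx=-\int_b^\infty(x-\xi)\ell^2e^{-x}dx\le0,
$$
so $\zeta\le\xi$. Next, apply (\ref{holder}) to the measure $e^{-x}dx$ on $[0,\infty)$ and the polynomial $x\ell^2$,
with $D=2k$ and $y=k^{-1/3}$. For large $k$ this gives
$$
\int_b^\infty x\ell^2e^{-x}dx\le e^{-by+4ky+2ky^3}\xi\lambda=e^{2-k^{1/6}}\xi\lambda\le\lambda .
$$
Hence $\zeta\ge\lambda^{-1}\int_0^bx\ell^2e^{-x}dx\ge\xi-1$. In both cases Theorem \ref{t-lag}(iii) yields
$$
\ell(\zeta)=\prod_{j<k}\Bigl(1-\frac{\xi-\zeta}{\xi-\xi_j}\Bigr)\ge1-\sum_{j<k}\frac1{\xi-\xi_j}\ge\frac12 .
$$
By Theorem \ref{t-lag}(i),(ii) we also have
$$
w(\zeta)\le e^{-4k+o(k)},\qquad
\|f\|_1=2\int_0^\zeta(\zeta-x)\ell^2w\,dx\le4\xi\lambda\le e^{-4k+o(k)}.
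$$

Take $b$ finite. After rescaling, (\ref{markov}) gives $\max_{[0,b]}|f|\le4k^2e^b\|f\|_1$. Therefore,
$$
\|f\|_r\le(4k^2e^b)^{1-1/r}\|f\|_1\le e^{-4k/r+o(k)},
$$
and (\ref{test}) shows that $c_r(2k-1)\le e^{-4k(1+1/r)+o(k)}$.

Now take $b=\infty$. The polynomial $f_\eta((x_1^2+x_2^2)/2)$ has degree $4k-2$, and its distribution under $\gamma$
is that of $f_\eta$ under $\mu$. So the right-hand side of (\ref{test}) is also an upper bound for $c_r^\gamma(4k-2)$.
For $r=1$ it is at most $e^{-8k+o(k)}$. For $r=2$ it is at most $3^{2k}e^{-8k+o(k)}$, since
$\|f\|_2\le3^{2k}\|f\|_1$ by Theorem \ref{t-mom}. The theorem is proved.
\end{proof}

\section{Isoperimetric and Poincar\'e inequalities for polynomial images}

In this section $A\subset\mathbb{R}$ is a Borel set with $0<\mu_f(A)<1$, and
$$
\delta=\min\{\mu_f(A),1-\mu_f(A)\},\qquad \Lambda=\ln(1/\delta)\ge\ln2 .
$$

\begin{theorem}\label{t-iso}
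For every log-concave measure $\mu$ one has
$$
\mu_f^+(A)\ge\frac{1}{32d^4\sigma_f}\Bigl(\frac De\Bigr)^D\frac{\delta\Lambda}{(\Lambda+D)^D}.
$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{l-per} with $r=2+\Lambda/D$. Then $\delta^{1/r}\ge e^{-D}$, and
$\|f-m_f\|_r\le(1+\Lambda/D)^D\sigma_f$ by Theorem \ref{t-mom}.
\end{proof}

\begin{remark}\label{r-iso}{\rm
As $\delta\to0$, this bound is optimal up to a factor $Cd^4$.
Let $\mu=e^{-x}dx$ on $[0,\infty)$, $f=(-1)^dL_d$, and $A=[f(x),\infty)$ with $x\to\infty$.
Then $\sigma_f=1$, $\Lambda=x$, and
$$
\mu_f^+(A)=\delta/f'(x)\sim(d-1)!\,\delta\Lambda^{1-d}.
$$
For the Gaussian measure on the line and the orthonormal Hermite polynomial of degree $d$,
the same computation gives $\mu_f^+(A)\sim d^{-1}\sqrt{d!}\,\delta(2\Lambda)^{1-d/2}$.
It remains to use Stirling's formula.
In particular, the Cheeger inequality holds throughout one of our two classes exactly when $D\le1$.
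}
\end{remark}

For convex bodies the Cheeger inequality holds in every degree, with a constant depending on the dimension.

\begin{theorem}[The Cheeger inequality]\label{t-body}
Let $\mu=\lambda_K$ for a convex body $K\subset\mathbb{R}^n$ and let $N=\binom{n+d}{d}$. Then
$$
\mu_f^+(A)\ge\frac{n}{300d^6N\sigma_f}\min\{\mu_f(A),1-\mu_f(A)\}.
$$
\end{theorem}

\begin{proof}
Note that $\Lambda+d\le3d\Lambda$. First let $\Lambda+d\ge n$.
Lemma \ref{l-per} with $r=\infty$ and Lemma \ref{l-nik} give
$$
\mu_f^+(A)\ge\frac{\delta\Lambda}{32d^4N\sigma_f}\ge\frac{n\delta}{96d^5N\sigma_f}.
$$
Now let $\Lambda+d<n$. Theorem \ref{t-iso} with $D=d$ gives
$$
\mu_f^+(A)\ge\frac{(d/e)^d\delta}{96d^5(\Lambda+d)^{d-1}\sigma_f}\ge\frac{(d/e)^d\delta}{96d^5n^{d-1}\sigma_f}.
$$
Since $(d/e)^d\ge d!/(e\sqrt d)$ and $N\ge n^d/d!$, the estimate holds in this case as well.
\end{proof}

\begin{corollary}[The Poincar\'e inequality]\label{c-poin}
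Let $P(n,d)$ be the smallest number such that
$$
\Bigl\|\varphi-\int\varphi\,d\mu_f\Bigr\|_{L^2(\mu_f)}\le P(n,d)\,\sigma_f\|\varphi'\|_{L^2(\mu_f)}
$$
for all smooth functions $\varphi$, all uniform distributions $\mu$ on convex bodies in $\mathbb{R}^n$,
and all polynomials $f$ of degree at most $d$. Then
$$
\frac{1}{40\ln(2d)}\cdot\frac1n\binom{n+d}{d}\le P(n,d)\le600d^6\cdot\frac1n\binom{n+d}{d}.
$$
\end{corollary}

\begin{proof}
The Cheeger inequality with a constant $h$ implies the Poincar\'e inequality, in the form written above,
with the constant $2/h$ (see \cite{Cheeg, BobkIsop}). So the upper bound follows from Theorem \ref{t-body}.

For the lower bound let $K=\{x_i\ge0,\ \sum x_i\le1\}$. The variable $t=\sum x_i$ has density $nt^{n-1}$ on $[0,1]$.
With $p_j$ as in Lemma \ref{l-nik}, set
$$
f(x)=g(t),\qquad g=\sum_{j=1}^dp_j(0)p_j .
$$
By (\ref{chris}) we have $m_f=0$ and $g(0)=\sigma_f^2=N^2-1$. Hence
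$M:=\max_{[0,1]}|g|\ge N\sigma_f/2$.
By Markov's inequality, $|g|\ge M/2$ on a subinterval of $[0,1]$ of length $(2d)^{-2}$, so
$\mu(|f|\ge M/2)\ge(2d)^{-2n}$.

On the other hand, the Poincar\'e inequality with the constant $P=P(n,d)\sigma_f$ implies that
$\mu(|f-m_f|\ge u)\le6e^{-u/(2P)}$ for all $u>0$ (see \cite[Section 4.4]{BGL}). Therefore,
$$
\frac{M}{4P}\le\ln6+2n\ln(2d)\le5n\ln(2d),
$$
which gives the lower bound.
\end{proof}

The lower bound shows that Theorem \ref{t-body} is also optimal up to a power of $d$.
Since $\alpha_f\le\sigma_f\le3^d\alpha_f$, for fixed $d$ the best constants in the Cheeger and Poincar\'e inequalities of
\cite{AK} have the orders $n^{1-d}$ and $n^{d-1}$, respectively.

\end{document}
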